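# Natural extensions exist exactly for unicoherent monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the countable cancellative monoids for which every action by continuous surjections of a compact space has a natural extension. They are the monoids in which the intersection of two connected right ideals is always connected. The same condition characterizes the existence of nonsingular invertible extensions of measure-preserving actions, and of automorphic extensions of actions on sets and C\*-algebras. It also forces the monoid to embed in a group. For measure-preserving extensions the condition is necessary, and it is sufficient for all Artin monoids and all monoids with amenable universal group.

## 1. Introduction

All monoids are countable, and actions are left actions unless stated otherwise. We write $\gamma\colon S\to G$ for the universal group of a monoid $S$, also called the free $S$-group.

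An *invertible extension* of a continuous action on a compact Hausdorff space $X$ is an action by homeomorphisms of a compact Hausdorff space $\hat X$, with an equivariant continuous surjection $\pi\colon\hat X\to X$. If one exists, there is a universal one, the *natural extension* [BBD1, Proposition 2.4].

A *nonsingular invertible extension* of a probability-measure-preserving (p.m.p.) action on a standard space $(X,\mu)$ is an action by nonsingular automorphisms of a standard probability space $(\hat X,\hat\mu)$, with an a.e. equivariant map $\pi$ such that $\pi_*\hat\mu=\mu$. Following [BBD2], $S$ is *MEC* (measure-theoretically extension-compatible) if every p.m.p. action has such an extension with $\hat\mu$ invariant. We do not include embeddability in this definition.

The basic problem is to decide for which monoids these extensions always exist.

### Previous results

Rokhlin [Ro] treated $\mathbb N$, and Lacroix [Lx] treated $\mathbb N^d$. Briceño, Bustos-Gajardo and Donoso-Echenique proved that two classes are MEC [BBD2]:

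- finitely generated free monoids;
- cancellative monoids that are *left reversible*, meaning that $sS\cap tS\neq\varnothing$ for all $s,t$ (see also [FJM, Theorem 2.9]).

For the second class, Laca [La] extended right actions by isometries to unitary actions, and right actions by injective C\*-endomorphisms to automorphic actions. Grillet [Gr] studied the extension of individual cancellative actions on sets.

In [BBD1] it is shown that the universal group is the only group generated by $S$ to which all surjective actions could extend. The arXiv version also asserts, in Corollary 3.7 and the main theorem, that they do extend whenever $S$ embeds in a group. That assertion is false, as we show below. To my knowledge, no correct characterization was known.

### New results

A right ideal is **connected** if it is not the union of two disjoint nonempty right ideals. The empty set counts as connected.

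**Definition.** A monoid is **unicoherent** if the intersection of any two connected right ideals is connected.

**Theorem A.** *For a cancellative monoid $S$, the following are equivalent.*

1. *$S$ is unicoherent.*
2. *Every action of $S$ by continuous surjections of a compact Hausdorff space has an invertible extension.*
3. *Every p.m.p. action of $S$ has a nonsingular invertible extension.*
4. *Every right action of $S$ by injections of a set extends to an action by bijections of a larger set.*
5. *Every right action of $S$ by injective unital endomorphisms of a unital C\*-algebra extends to an action by automorphisms of a larger one.*

*If these conditions hold, then $S$ embeds in a group. If they fail, there is a surjective $S$-subshift on a finite alphabet, with an invariant measure of full support, into which no nonempty invertible action maps equivariantly.*

Embeddability is part of the conclusion. The unicoherent monoids include the classes in the embedding theorems of Ore [Or] (left reversible), of Doss [Do] (principal right ideals nested or disjoint), and of Adian [Ad] (cycle-free presentations). See §7.

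For the next theorem we need three terms. A monoid has the *unitary extension property* if every right action by isometries of a separable Hilbert space extends to a unitary action on a larger Hilbert space. The *left graph* of a presentation whose relations have nonempty sides has the generators as vertices and, for each relation, an edge joining the first letters of its two sides. A presentation is *homogeneous* if the generators can be given positive integer weights so that the two sides of each relation have equal weight.

**Theorem B.**

- (a) *For cancellative monoids, MEC implies the unitary extension property, which implies unicoherence.*
- (b) *If $S$ is cancellative and $G$ is amenable, these three properties are equivalent.*
- (c) *Let $A,B$ be cancellative MEC monoids and $C\le A$ a left reversible submonoid. For any embeddings $C\to B$ and $\theta\colon C\to A$, the monoids $A*_CB$ and $\langle A,t\mid ct=t\theta(c),\ c\in C\rangle$ are MEC.*
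- (d) *Every monoid with a finite homogeneous presentation whose left graph is a forest is MEC.*

Part (c) covers all Baumslag–Solitar monoids $\langle a,b\mid ab^m=b^na\rangle$ with $m,n\ge1$. It also leads to a complete answer for Artin monoids.

**Theorem C.** *Let $S$ be a finitely generated Artin monoid with Coxeter matrix $(m_{ab})$. Let $\Delta$ be the graph joining distinct generators $a,b$ when $m_{ab}<\infty$. The following are equivalent.*

- *$S$ is MEC.*
- *$S$ has the unitary extension property.*
- *$S$ is unicoherent.*
- *$\Delta$ is chordal (has no induced cycle of length at least four), and every clique of $\Delta$ generates a finite Coxeter group.*

In particular, isometries commuting according to a graph always extend to unitaries commuting according to that graph if and only if the graph is chordal. For dilations of contractions, Opěla [Op] showed that the corresponding graphs are the forests.

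A monoid has property *PA* if finitely supported invariant measures are dense among the invariant probability measures of every full shift on a finite alphabet.

**Corollary D.**

- (a) *The monoid of maps $x\mapsto ax+b$, $a\ne0$, of a countable integral domain $R$ is MEC if and only if $R$ is a valuation ring.*
- (b) *An embeddable monoid with amenable, residually finite universal group has PA if and only if it is unicoherent. For example, the monoid of maps $x\mapsto2^i3^jx+b$ of $\mathbb Z$ does not have PA, although its universal group does.*

**What is not proved.** I do not know whether every cancellative unicoherent monoid is MEC. In full generality, Theorem A gives only a quasi-invariant measure on the extension.

### A first counterexample

Let $S=\langle a,b\rangle^+\times\langle c,d\rangle^+$ be the product of two free monoids. It embeds in $G=F_2\times F_2$. Consider the subshift of finite type consisting of the quadruples $A,B,C,D\colon S\to\{\pm1\}$ such that, for all $t$,
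$$A(ct)=C(at),\quad A(dt)=D(at),\quad B(dt)=D(bt),\quad B(ct)=-C(bt).\tag{1}$$
It is nonempty and surjective, and it has an invariant measure (§3). A point of an invertible extension would give four functions on $G$ satisfying (1) for all $t\in G$. Taking $t=(ac)^{-1},(ad)^{-1},(bd)^{-1},(bc)^{-1}$ in the respective equations gives
$$C(c^{-1})=A(a^{-1})=D(d^{-1})=B(b^{-1})=-C(c^{-1}),$$
a contradiction.

The gap in [BBD1] is in the proof of Proposition 3.6. There, $\bar y(uw)=\bar y(vw)$ is proved for positive words $u,v$ that are equal in $S$. It is then used with $cu,cv$ in place of $u,v$, where $c$ need not be positive.

The signs in (1) are those of the Popescu–Rohrlich box [PR]. The principle that consistent local data can always be glued exactly over tree-like shapes goes back to Vorob'ev [Vo]. Chen [Ch] proved a version for diagrams over finitely generated categories. Here the diagram is infinite and indexed by $G$, and the main step is to deduce its tree structure from a condition inside $S$.

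## 2. Preliminaries

### Complete orbits

A *complete orbit* of an action on $X$ is a family $(x_g)_{g\in G}$ in $X$ such that
$$x_g=s\,x_{g\gamma(s)}\qquad(g\in G,\ s\in S).\tag{2}$$
The group $G$ acts on the set $X_G$ of complete orbits by $(hx)_g=x_{h^{-1}g}$, and $x\mapsto x_1$ is $S$-equivariant. Up to inverting the index, this is the space used in [BBD1].

Conversely, an action of $S$ by bijections of $\hat X$ extends to $G$. If $\pi\colon\hat X\to X$ is equivariant, then $(\pi(g^{-1}\hat x))_g$ is a complete orbit. For a nonsingular extension this holds for almost every $\hat x$, because $G$ is countable.

For a p.m.p. action, let $\mathcal E$ be the set of probability measures on $X_G$ under which every coordinate has law $\mu$. By the preceding remarks, **an invertible p.m.p. extension exists if and only if $G$ has a fixed point in $\mathcal E$.**

We may assume that a p.m.p. action is continuous on a compact metrizable space. To arrange this, identify $X$ with a Borel subset of $[0,1]$ and embed it by $x\mapsto(tx)_{t\in S}$ in $[0,1]^S$, with the shift $(s\omega)(t)=\omega(ts)$. This does not change $\mathcal E$, which is then a compact convex $G$-invariant set, possibly empty.

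### Markov fields on trees

Suppose that each vertex of a countable tree carries a standard probability space, and each edge carries a coupling of the spaces at its ends. Choose a root, sample there, and continue outwards using the conditional laws of the couplings, conditionally independently. The resulting *Markov field* has the prescribed vertex and edge laws. Its law does not depend on the root, so it is invariant under every symmetry of the data.

### Connectedness

Let $Y$ be a right $S$-set. Regard it as a graph by joining $y$ to $ys$ whenever these are distinct. Call $U\subseteq Y$ *open* if $US\subseteq U$.

Each set $yS$ is open and connected, and the components of an open set are open. No edge joins two disjoint open sets. Hence two nonempty open sets with connected union must meet, and for $Y=S$ graph connectedness agrees with the definition in §1.

Call $Y$ *unicoherent* if the intersection of any two connected open subsets is connected.

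**Lemma 1.** *Let $U_1,\dots,U_n$ be nonempty connected open subsets of a unicoherent $S$-set.*

- (a) *If they meet pairwise, they have a common point.*
- (b) *If $n\ge4$, their intersection graph is not an $n$-cycle.*

*Proof.* (a) For $n=3$, the set $(U_1\cup U_2)\cap U_3$ is connected. It is the union of the nonempty open sets $U_1\cap U_3$ and $U_2\cap U_3$, so these meet. For larger $n$, apply induction to the sets $U_i\cap U_n$, $i<n$, which are connected and meet pairwise.

(b) Suppose the sets form a cycle in the given order. Then $U_2\cup\dots\cup U_n$ is connected. Its intersection with $U_1$ is the disjoint union of the nonempty open sets $U_1\cap U_2$ and $U_1\cap U_n$, a contradiction. ∎

## 3. The obstruction

Let $S$ be cancellative and not unicoherent. Choose connected right ideals $I,J$ with $I\cap J=K_0\sqcup K_1$, where $K_0,K_1$ are nonempty right ideals.

We may assume that $I$ and $J$ are finitely generated. Indeed, join a point of $K_0$ to a point of $K_1$ by a path in $I$ and by a path in $J$, and pass to the right ideals generated by these two paths.

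Take two copies $I^\pm$ of $I$ and two copies $J^\pm$ of $J$. Glue $I^\pm$ to $J^\pm$ along $K_0$, and glue $I^\pm$ to $J^\mp$ along $K_1$. The result is a **connected** right $S$-set $Y$ with an equivariant map $p\colon Y\to S$.

Exchanging signs gives a fixed-point-free involution $y\mapsto-y$ commuting with the action. The nonempty fibres of $p$ are the pairs $\{y,-y\}$. Each $s$ acts injectively on $Y$: if $ys=y's$, cancellation gives $y'=\pm y$, and $(-y)s=-(ys)\ne ys$.

Put
$$X=\{x\colon Y\to\{\pm1\}\mid x(-y)=-x(y)\},\qquad(sx)(y)=x(ys).$$
Choosing one point in each fibre identifies $X$ with $\{\pm1\}^{I\cup J}$. In these coordinates, $s$ reads off pairwise distinct coordinates and changes certain fixed signs. Thus $s$ is a continuous surjection preserving the uniform product measure $\mu$.

If $y_1,\dots,y_n$ generate $Y$, the map $x\mapsto\big(t\mapsto(x(y_it))_{i\le n}\big)$ identifies $X$ with a subshift on the alphabet $\{\pm1\}^n$. Example (1) is the case
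$$I=aS\cup cS,\quad J=bS\cup dS,\quad K_0=adS,\quad K_1=bcS.$$

**Proposition 2.** *The action on $X$ has no complete orbit. The $S$-set $Y$ does not embed in any right $S$-set on which $S$ acts by bijections.*

*Proof.* Given a complete orbit $(x_g)$, put $f(y)=x_{\gamma(p(y))}(y)$. By (2),
$$f(ys)=\big(s\,x_{\gamma(p(y))\gamma(s)}\big)(y)=f(y).$$
Since $Y$ is connected, $f$ is constant. But $f(-y)=-f(y)$, a contradiction.

Next suppose that $Y$ lies in a right $G$-set. The map $y\mapsto y\,\gamma(p(y))^{-1}$ has the same value at $y$ and $ys$, so it is constant. Comparing its values at $y$ and $-y$ gives $y=-y$, again a contradiction. ∎

Thus conditions (2), (3) and (4) of Theorem A fail, and the last assertion of that theorem holds.

Sending $y$ to the function $x\mapsto x(y)$ embeds $Y$ equivariantly in $C(X)$ and in $L^2(X,\mu)$. On these spaces $S$ acts by composition, through injective endomorphisms and isometries respectively. So condition (5) and the unitary extension property fail too.

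## 4. The embedding theorem

**Theorem 3.** *Let $S$ be cancellative and unicoherent. Then $\gamma\colon S\to G$ is injective, and $G$ is unicoherent as a right $S$-set.*

We build $G$ by gluing copies of $S$. Call a right $S$-set *separated* if $ys=y's$ implies $y=y'$. Call it *locally free* if $ys=yt$ implies $s=t$. A cancellative monoid, acting on itself, has both properties.

The first lemma is an analogue of the monodromy theorem for analytic continuation.

**Lemma 4.** *Let $Z$ be locally free and unicoherent, and let $Y$ be separated. Then each component of $Z\times Y$, with the diagonal action, projects injectively to $Z$.*

*Proof.* Two equivariant maps $f,f'$ from a connected $S$-set to $Y$ that agree at one point agree everywhere. Indeed, separation gives
$$f(z)=f'(z)\iff f(zs)=f'(zs).$$

Let $(z_0,y_0),\dots,(z_n,y_n)$ be a path in $Z\times Y$. By local freeness, $f_i(z_is)=y_is$ defines an equivariant map on $z_iS$. We show inductively that $f_0,\dots,f_k$ combine into a single map on the connected open set $U_k=z_0S\cup\dots\cup z_kS$.

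The map on $U_k$ and the map $f_{k+1}$ agree at $z_k$ or at $z_{k+1}$, according to the direction of the edge. Their common domain $U_k\cap z_{k+1}S$ is connected, so they agree on all of it. This completes the induction.

In particular, $z_0=z_n$ implies $y_0=y_n$. ∎

**Lemma 5.** *Suppose $Y=A\cup B$, where $A,B$ are open and unicoherent and $D=A\cap B$ is connected. Then $Y$ is unicoherent.*

*Proof.* We first show that if $U$ is connected and open, then $U\cap A$ and $U\cap B$ are connected. If $U\cap D=\varnothing$, one of these sets is empty and the other is $U$.

Otherwise, let $D'$ be a component of $U\cap D$. Let $A'$ and $B'$ be the components of $U\cap A$ and $U\cap B$ containing it. Since $A$ is unicoherent, $A'\cap D$ is connected, so it equals $D'$. Likewise $B'\cap D=D'$. Therefore
$$U\setminus(A'\cup B')=\big((U\cap A)\setminus A'\big)\cup\big((U\cap B)\setminus B'\big).$$
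The right side is open. As $U$ is connected, it is empty, which proves the claim.

Now let $U,V$ be connected and open. By the claim, $U\cap V\cap A$ and $U\cap V\cap B$ are connected. If both are nonempty, then $U$ and $V$ each meet both $A$ and $B$, and hence meet $D$. Apply Lemma 1(a) inside $A$ to the sets $U\cap A$, $V\cap A$ and $D$. It gives $U\cap V\cap D\ne\varnothing$, so $U\cap V$ is connected. ∎

*Proof of Theorem 3.* Call a right $S$-set *good* if it is countable, connected, separated, locally free and unicoherent. Thus $S$ is good.

**Step 1: adjoining a preimage.** Let $Y$ be good, $y\in Y$ and $s\in S$. We embed $Y$ in a good $S$-set $Y'$ with $y\in Y's$.

Let $C$ be the component of $(s,y)$ in $S\times Y$. By Lemma 4, both projections are injective on $C$. So $C$ is the graph of an equivariant bijection from a connected open subset of $S$ to one of $Y$. Glue a new copy of $S$ to $Y$ along this bijection, and call the result $Y'$.

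The set $Y'$ is connected and locally free, and it is unicoherent by Lemma 5. To check separation, it suffices to consider $u\in S$ and $v\in Y$ with $ut=vt$ in $Y'$. This equality means $(ut,vt)\in C$. Since $C$ is a component, $(u,v)\in C$, so $u=v$ in $Y'$.

Finally, $y=1\cdot s$, where $1$ is the identity of the new copy of $S$.

**Step 2: passing to the limit.** An increasing union of a sequence of good sets is good. Only unicoherence needs checking. Let $U,V$ be connected open subsets of the union, and let $y,y'\in U\cap V$. Join them by a path in $U$ and a path in $V$. Both paths lie in one term of the sequence. The open sets they generate therefore have connected intersection, and this intersection joins $y$ to $y'$ inside $U\cap V$.

Start with $S$ and repeat Step 1, arranging that every pair $(y,s)$ that appears is eventually treated. The union $\hat Y$ is good, and $S$ acts on it by bijections. The action extends to $G$, and it is transitive because $\hat Y$ is connected. Local freeness shows that $\gamma$ is injective.

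**Step 3: identifying the limit.** Fix $y_0\in\hat Y$. The pairs $(y_0g,g)$, $g\in G$, lie in one component of $\hat Y\times G$. By Lemma 4, $y_0g=y_0h$ implies $g=h$. Hence $g\mapsto y_0g$ is an isomorphism of right $S$-sets from $G$ to $\hat Y$. ∎

## 5. Constructing the extensions

In this section $S$ is cancellative and unicoherent, and we identify it with its image in $G$.

**Lemma 6.** *For every finite $F\subseteq G$, the graph on $G$ has a spanning tree $\tau_F$ in which each set $gS$, $g\in F$, spans a subtree.*

*Proof.* List $G$ and the distinct nonempty intersections of sets $gS$, $g\in F$, as $L_1,\dots,L_m=G$, so that $L_i\subsetneq L_j$ implies $i<j$. By Theorem 3, all of them are connected. We inductively construct a forest $\tau_j$ with vertex set $W_j=L_1\cup\dots\cup L_j$ in which each $L_i$, $i\le j$, spans a subtree. Start with the empty forest.

Given $\tau_j$, any connected union of sets $L_i$ with $i\le j$ spans a subtree of $\tau_j$, because those sets have connected intersection graph. In particular, the components of $\tau_j$ are the components of $W_j$.

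Put $L=L_{j+1}$, and let $C$ be a component of $W_j$. By unicoherence, $C\cap L$ is connected. It is a union of sets $L_i\cap L$ with $i\le j$, each of which is empty or occurs among $L_1,\dots,L_j$. Thus $C\cap L$ is empty or spans a subtree of $\tau_j$.

Extend the forest induced by $\tau_j$ on $L\cap W_j$ to a spanning tree $\sigma$ of $L$. Each component of $\tau_j$ either misses $\sigma$ or meets it in a common subtree. Hence $\tau_{j+1}=\tau_j\cup\sigma$ is a forest with the required property. Take $\tau_F=\tau_m$. ∎

To an edge $\{v,vs\}$ attach the equation $x_v=s\,x_{vs}$. If the edge can be written this way in both directions, then $s$ is a unit and the two equations are equivalent. We will use the following consequence of Lemma 6.

> $(*)$ The equations on the edges of $\tau_F$ imply $x_g=s\,x_{gs}$ for all $g\in F$ and all $s\in S$.

Indeed, the map $v\mapsto(g^{-1}v)x_v$ on $gS$ has equal values at the two ends of every edge of $\tau_F$ inside $gS$. It is therefore constant.

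*Proof of Theorem A.* By §3 and Theorem 3, it remains to derive conditions (2)–(5) from unicoherence. Fix finite sets $F_n$ increasing to $G$.

**Compact spaces.** Given $x\in X$, set $x_1=x$ and solve the edge equations of $\tau_{F_n}$ outwards from $1$. Each step either applies an element of $S$ or chooses a preimage under one, which is possible by surjectivity. By $(*)$, the closed subset of $X^G$ defined by $x_1=x$ and the equations (2) with $g\in F_n$ is nonempty. Compactness gives a complete orbit through $x$. So $X_G\to X$ is an invertible extension.

**Probability spaces.** Put $(X,\mu)$ at every vertex of $\tau_{F_n}$. On the edge $(v,vs)$ put the law of $(sx,x)$, where $x$ has law $\mu$. By $(*)$, the Markov field satisfies (2) for $g\in F_n$. Any weak limit point of these laws belongs to $\mathcal E$. Thus
$$\mathcal E\ne\varnothing.\tag{3}$$
Take $\nu\in\mathcal E$ and positive numbers $(c_h)_{h\in G}$ with sum $1$. Then $\sum_hc_h\,h_*\nu$ belongs to $\mathcal E$ and is quasi-invariant under $G$.

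**Sets.** Let $Y$ be separated, and let $\hat Y$ be the set of components $[g,y]$ of $G\times Y$. The group $G$ acts on the right by $[g,y]h=[h^{-1}g,y]$. The map $y\mapsto[1,y]$ is injective by Lemma 4 and Theorem 3. It is equivariant because $[s^{-1},y]=[1,ys]$.

**C\*-algebras.** Write the action on the algebra $B$ as $b\mapsto b\cdot s$. Let $\hat B$ be the universal C\*-algebra generated by unital homomorphisms $\iota_g\colon B\to\hat B$, $g\in G$, subject to
$$\iota_g(b)=\iota_{gs}(b\cdot s).\tag{4}$$
The group $G$ acts by $\iota_g(b)\cdot h=\iota_{h^{-1}g}(b)$, and $\iota_1$ is $S$-equivariant. It suffices to find one family satisfying (4) with $\iota_1$ injective.

We use the fact that two unital C\*-algebras embed in their full free product amalgamated over a common unital subalgebra [Bl]. Enumerate the vertices of $\tau_{F_n}$, starting at $1$, so that every later vertex has exactly one earlier neighbour. Begin with $\iota_1=\mathrm{id}_B$, and define injective maps into successively larger algebras:

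- If $v$ is new and its earlier neighbour is $vs$, define $\iota_v$ by (4).
- If $vs$ is new and its earlier neighbour is $v$, amalgamate the current algebra with a new copy of $B$ along the embeddings $\iota_v$ and $b\mapsto b\cdot s$. Let $\iota_{vs}$ be the inclusion of the new copy.

In the inductive limit $D_n$, all $\iota_g$ are isometric. By the argument for $(*)$, they satisfy (4) for $g\in F_n$. The induced maps into $\prod_nD_n/\bigoplus_nD_n$ are isometric and satisfy all the relations (4). ∎

**Remark.** Theorem A settles the compact problem for arbitrary monoids. A surjective action factors through the largest right cancellative quotient $\bar S$ of $S$. The shift on $\{0,1\}^{\bar S}$ is surjective and faithful for $\bar S$, so it can have an invertible extension only if $\bar S$ embeds in a group. Hence condition (2) holds for $S$ exactly when $\bar S$ is cancellative and unicoherent.

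## 6. Invariant measures: proof of Theorem B

**Proof of (a).** The second implication was proved in §3. For the first, let $S$ act on the right by isometries of a separable Hilbert space $H$. Choose a countable dense invariant subset $D\subseteq H$. Give $\mathbb C^D$ the centred complex Gaussian measure whose covariance is the inner product.

The action $(sx)(\xi)=x(\xi s)$ preserves this measure, and the coordinate functions span an equivariant copy of $H$ in $L^2$. The Koopman action of an invertible p.m.p. extension is the required unitary extension. ∎

**Proof of (b).** If $S$ is unicoherent, the compact convex set $\mathcal E$ is nonempty by (3). An amenable $G$ has a fixed point in it. ∎

Amenability is used similarly in [BT] to extend positive definite functions.

**Lemma 7.** *For a p.m.p. action of a cancellative left reversible monoid $C$, the set $\mathcal E$ is a singleton. In particular, $C$ is MEC.*

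*Proof.* Every right ideal of $C$ is connected, so (3) applies. By Ore's theorem, the universal group is $G_C=CC^{-1}$. For a finite $F\subseteq G_C$, left reversibility therefore gives an element $m\in\bigcap_{g\in F}gC$. The equations $x_g=(g^{-1}m)x_m$ determine the law of $(x_g)_{g\in F}$. ∎

**Proof of (c).** By (a) and Theorem A, the monoids $A$ and $B$ embed in their universal groups $G_A$ and $G_B$. Since $G_C=CC^{-1}$, the given embeddings of $C$ induce embeddings of $G_C$.

Let $S=A*_CB$ act on $(X,\mu)$. Its universal group is $G=G_A*_{G_C}G_B$. Choose invariant laws $\nu_A,\nu_B$ on complete $A$-orbits and complete $B$-orbits, with all marginals $\mu$. By Lemma 7, their restrictions to the coordinates in $G_C$ agree.

The Bass–Serre tree of $G$ has vertices $gG_A$ and $gG_B$, joined by the edge $gG_C$. At $gG_A$, put the translate of $\nu_A$ on $X^{gG_A}$. This does not depend on the representative $g$, since $\nu_A$ is invariant. Do the same for $B$. On each edge, put the relatively independent coupling over the common coordinates $gG_C$.

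Every $g\in G$ belongs to exactly two vertex cosets. They are adjacent, and the coupling makes the two values of $x_g$ agree. So the Markov field defines a $G$-invariant law on $X^G$. It satisfies (2) for $s\in A\cup B$, hence for all $s\in S$. It is a fixed point in $\mathcal E$.

For $S=\langle A,t\mid ct=t\theta(c)\rangle$, the group $G$ is the corresponding HNN extension of $G_A$. The edge $gG_C$ of its Bass–Serre tree joins $gG_A$ to $gtG_A$. Put translates of $\nu_A$ at the vertices. The two ends of this edge determine, respectively, the families
$$(x_{gh})_{h\in G_C}\qquad\text{and}\qquad(t\,x_{ght})_{h\in G_C}.$$
Both are complete $C$-orbits with marginals $\mu$. For the second, this follows from
$$ct\,x_{ghct}=t\theta(c)\,x_{ght\theta(c)}=t\,x_{ght}.$$
By Lemma 7 the families have the same law. Couple the two ends relatively independently over this common factor. The Markov field is $G$-invariant and satisfies (2) for $s\in A\cup\{t\}$. ∎

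**Proof of (d).** Choose a root in each tree of the left graph. The relations can then be written
$$a\,u_a=v_a,\tag{5}$$
one for each non-root generator $a$, where $v_a$ begins with the parent of $a$. Let $\mathbb F$ be the free group on the generators, and let $\chi\colon\mathbb F\to\mathbb Z$ be the weight homomorphism.

We impose the relations below level $n$, and then average over $n$. Any choice of elements $\rho_n(a)\in\mathbb F$, for $n\in\mathbb Z$ and generators $a$, extends uniquely to maps $\rho_n\colon\mathbb F\to\mathbb F$ satisfying
$$\rho_n(ww')=\rho_n(w)\,\rho_{n-\chi(w)}(w').\tag{6}$$
Set $\rho_n(a)=a$ if $n<0$ or $a$ is a root. Otherwise set
$$\rho_n(a)=\rho_n(v_a)\,\rho_{n-\chi(a)}(u_a)^{-1}.$$
The right side involves only values $\rho_m(b)$ with $m<n$, and the value of $\rho_n$ on the parent of $a$. So this is a valid recursion, first on $n$ and then on distance to the root. It gives
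$$\rho_n(au_a)=\rho_n(v_a)\qquad(n\ge0).\tag{7}$$

Given a p.m.p. action, let $(z_w)_{w\in\mathbb F}$ be the Markov field on the Cayley tree with marginals $\mu$ and $z_w=a\,z_{wa}$. Its law is $\mathbb F$-invariant. We claim that
$$z_w=a\,z_{w\rho_n(a)}\tag{8}$$
for all $w,n,a$. This is clear in the initial cases of the recursion. In the other cases, put $m=w\rho_n(v_a)=w\rho_n(a)\rho_{n-\chi(a)}(u_a)$. The induction hypothesis, applied along $v_a$ and $u_a$, gives
$$z_w=v_az_m=a\,u_az_m=a\,z_{w\rho_n(a)}.$$

Let $\nu_n$ be the law of $(x_w)_w=(z_{\rho_n(w)})_w$. It has marginals $\mu$ and three further properties:

- $x_w=a\,x_{wa}$, by (6) and (8).
- $(x_{hw})_w$ has law $\nu_{n-\chi(h)}$, by (6) and the invariance of $z$.
- $x_{hau_aw}=x_{hv_aw}$ whenever $n\ge\chi(h)$, by (6), (7) and homogeneity.

Let $\nu$ be a weak limit point of $N^{-1}\sum_{n=1}^N\nu_n$. The second property makes $\nu$ invariant. By the third, $\nu$-almost surely $x_w$ depends only on the image of $w$ in $G$. By the first, the resulting family is a complete orbit. So $\nu$ gives a fixed point in $\mathcal E$. ∎

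## 7. Applications

### Classical embeddable monoids

Left reversible monoids are unicoherent, since all their right ideals are connected.

Suppose that any two principal right ideals are nested or disjoint. Then the right ideal generated by a path is principal. Two points of $I\cap J$, with $I,J$ connected, therefore lie in a principal right ideal inside $I$ and in one inside $J$. The smaller of these joins them inside $I\cap J$. So such monoids are unicoherent.

Adian [Ad] proved that a monoid embeds in a group if the left graph of its presentation and the analogous right graph are both forests. These monoids are covered by the next result.

**Proposition 8.** *A cancellative monoid with a presentation whose left graph is a forest is unicoherent.*

*Proof.* Write the relations as in (5). Suppose that $S$ is not unicoherent, and take the connected double cover $p\colon Y\to U=I\cup J$ from §3. Choose a section $\sigma\colon U\to Y$. For $s\in U$ and a generator $a$, define a sign $c(s,a)$ by
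$$\sigma(s)a=c(s,a)\,\sigma(sa).$$
This labels the edges of the right Cayley graph that start in $U$. The two sides of any relation, read from a point of $U$, have the same product of signs.

We extend the labelling so that this holds from every point of $S$. For $s\notin U$, the equation coming from $au_a=v_a$ expresses $c(s,a)$ in terms of $c(s,a')$, where $a'$ is the parent of $a$, and signs $c(sw,b)$ with $w$ a nonempty word. These dependencies have no cycle, because $S$ is left cancellative and no nonempty word represents $1$. Every finite subsystem is therefore solvable. By compactness, so is the whole system.

Let $f(s)$ be the product of the signs along any directed path from $1$ to $s$. This is well defined, and $f(sa)=f(s)c(s,a)$. Hence $s\mapsto f(s)\sigma(s)$ is an equivariant section of $p$. Its image and the negative of its image disconnect $Y$, a contradiction. ∎

### Proof of Theorem C

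We use three results of Brieskorn and Saito [BS]:

- Artin monoids are cancellative.
- A set of generators has a common right multiple exactly when it generates a finite Coxeter group.
- An Artin monoid with finite Coxeter group is left reversible.

Also, the Artin monoid on a subset of the generators embeds in $S$, because the two sides of each relation contain the same letters.

Suppose that $S$ is unicoherent. The graph $\Delta$ is the intersection graph of the ideals $aS$. By Lemma 1(b), it is chordal. By Lemma 1(a), each clique has a common right multiple and so generates a finite Coxeter group.

Conversely, assume this condition on $\Delta$. We prove that $S$ is MEC by induction on the number of generators. If $\Delta$ is complete, Lemma 7 applies. Otherwise, by Dirac's theorem [Di], the chordal graph $\Delta$ is the union of two proper induced subgraphs that meet in a possibly empty clique. Then $S$ is an amalgam of two smaller Artin monoids satisfying the condition, over a left reversible submonoid. Theorem B(c) applies.

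The remaining implications are Theorem B(a). ∎

### Proof of Corollary D

(a) Let $K$ be the fraction field of $R$. Every element of the affine group $K\rtimes K^\times$ has the form $s^{-1}t$ with $s,t\in S$. So this solvable group is the group of left fractions of $S$, and hence its universal group. By Theorem B(b), it suffices to decide unicoherence.

We have $fS=\{g\in S\mid g(R)\subseteq f(R)\}$, so principal right ideals correspond to cosets of nonzero principal ideals of $R$. Two of these right ideals meet exactly when the cosets meet, since a nonempty intersection $(b+aR)\cap(b'+a'R)$ contains a coset of $aa'R$.

If $R$ is a valuation ring, the cosets are nested or disjoint, so $S$ is unicoherent. Otherwise choose $a,a'$, neither dividing the other. The cosets
$$aR,\qquad a'R,\qquad a'+aR,\qquad a+a'R$$
have a 4-cycle as their intersection graph. By Lemma 1(b), $S$ is not unicoherent.

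(b) By [BBD2], an embeddable monoid with PA is MEC, and the converse holds when its universal group has PA. Amenable residually finite groups have PA [Re]. The first assertion now follows from Theorem B(b).

In the example, the universal group is $\mathbb Z[1/6]\rtimes\mathbb Z^2$. It is solvable, and it is residually finite because it is finitely generated and linear. The 4-cycle above, with $a=2$ and $a'=3$, shows that the monoid is not unicoherent. ∎
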